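\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{expl}{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\td}{\tilde d}
\newcommand{\eps}{\varepsilon}
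\newcommand{\ab}{\bar\alpha}
\newcommand{\gW}{\gamma_{\mathrm W}}
\newcommand{\gmin}{\gamma_{\min}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Sharp spectral gaps for infinite-dimensional\\ Metropolis--Hastings with non-Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random coefficient autoregressive (RCAR) Metropolis--Hastings algorithm on Banach spaces. The tail hypothesis in the Wasserstein spectral gap theorem of Hosseini and Johndrow is replaced by a necessary and sufficient condition. We then determine how small the gap can be. For gamma priors with shape $r$ and step parameter $\beta$, the worst gap among all targets with acceptance probability at least $a$ is $\exp(-\Theta(a^{-1/((1-\beta)r)}))$ as $a\to0$, with constants depending only on $r$ and $\beta$. This holds in the Wasserstein semimetric, and in $L^2$ for merely measurable likelihoods. For every infinitely divisible prior we bound the worst $L^2$ gap on both sides by a single isoperimetric function of the proposal. Finally we characterize the linear inverse problems with gamma priors that have a gap. Deconvolution with a gamma wavelet prior has none.
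\end{abstract}

\section{Introduction}\label{sec:intro}

This article addresses two questions about Metropolis--Hastings (MH) algorithms for non-Gaussian priors on function spaces: exactly when is there a spectral gap, and how small can it be? Hosseini and Johndrow \cite{HJ} proved that the RCAR algorithm has a gap in a transport semimetric when the potential satisfies a tail condition. Their theorem does not quantify the gap, and the tail condition excludes basic linear inverse problems. They ask in \cite[Sec.~5.3]{HJ} whether it can be relaxed. We find the exact condition that replaces it. We also show that for the gamma priors of \cite{HJ} the gap is bounded below by a function of the smallest acceptance probability alone, and we identify the best such function up to a constant factor in the exponent.

Throughout, $\cH$ is a separable Banach space. Given a Borel probability measure $\mu$ on $\cH$, the prior, we call a measurable $\Psi:\cH\to\R$ \emph{admissible} if $\mu(e^{-\Psi})<\infty$. The target is then the probability measure $\nu$ with density
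\begin{equation}\label{eq:target}
 w=\frac{\dd\nu}{\dd\mu}=\frac{e^{-\Psi}}{\mu(e^{-\Psi})}.
\end{equation}

\subsection{The RCAR algorithm}

Let $\cK$ be a Markov kernel and $\lambda$ a probability measure on $\cH$. From the state $u$ the algorithm of \cite{Hos,HJ} proposes $\zeta_u+\xi$, where $\zeta_u\sim\cK(u,\cdot)$ and $\xi\sim\lambda$ are independent.

\begin{definition}[RCAR-MH kernel]
Put $\cQ(u,\cdot)=\cK(u,\cdot)*\lambda$ and $\alpha(u,v)=1\wedge e^{\Psi(u)-\Psi(v)}$. The acceptance probability at $u$ and the RCAR-MH kernel are
\[
 \ab(u)=\int\alpha(u,v)\,\cQ(u,\dd v),\qquad
 \cP(u,\dd v)=\alpha(u,v)\,\cQ(u,\dd v)+(1-\ab(u))\,\delta_u(\dd v).
\]
\end{definition}

If $\cQ$ is $\mu$-reversible then $\cP$ is $\nu$-reversible. Every infinitely divisible prior has a reversible proposal of this form, given by a standard construction from time series analysis \cite{Joe}.

\begin{definition}[Thinning proposal]\label{def:thinning}
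Let $(\mu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of probability measures on $\cH$ such that $\mu=\mu_1$ is not a point mass, and let $\beta\in(0,1)$. Take independent $X_0\sim\mu_\beta$ and $X_1,X_2\sim\mu_{1-\beta}$. The thinning proposal has $\lambda=\mu_{1-\beta}$, and $\cK(u,\cdot)$ is the conditional law of $X_0$ given $X_0+X_1=u$. Thus
\[
 J(\dd u,\dd v):=\mu(\dd u)\,\cQ(u,\dd v)=\Law(X_0+X_1,\,X_0+X_2),
\]
which is symmetric.
\end{definition}

For centered Gaussian $\mu$ this is the preconditioned Crank--Nicolson (pCN) proposal \cite{CRSW}. For gamma priors it is the proposal used in \cite{Hos,HJ}; see Example~\ref{ex:gamma}.

\subsection{Overview of main results}

We run the chain on a closed set $\cS\subseteq\cH$ such that $0\in\cS$ and $\cQ(u,\cS)=1$ for $u\in\cS$. The choice $\cS=\cH$ of \cite{HJ} is always allowed. For $q\ge0$ and $p\ge1\vee q$ put $W(u,v)=1+\|u\|+\|v\|$ and
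\begin{equation}\label{eq:semimetric}
 d_q(u,v)=1\wedge\big(W(u,v)^q\|u-v\|\big),\qquad
 \td_q(u,v)=\big[d_q(u,v)\,W(u,v)^p\big]^{1/2}.
\end{equation}
For probability measures, $\td_q(\pi_1,\pi_2)$ is the infimum of $\int\td_q\,\dd\pi$ over couplings $\pi$ of $\pi_1$ and $\pi_2$. The \emph{Wasserstein gap} $\gW$ is the supremum of those $\gamma\in[0,1)$ for which there is $C<\infty$ with
\begin{equation}\label{eq:gW}
 \td_q(\cP^n\delta_u,\cP^n\delta_v)\le C(1-\gamma)^n\,\td_q(u,v)\qquad\text{for all }u,v\in\cS,\ n\ge0,
\end{equation}
where $\cP^n\delta_u=\cP^n(u,\cdot)$ and $\sup\emptyset=0$. The semimetrics of \cite{HJ} carry tuning parameters, but each is within constant factors of \eqref{eq:semimetric}, and the conclusion of \cite[Thm.~2]{HJ} is the statement $\gW>0$. In the reversible case we also use the \emph{$L^2$ gap} $\gamma_2=1-\|\cP\|_{L^2_0(\nu)}$, where $L^2_0(\nu)$ consists of the functions of mean zero.

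\begin{mainresult}\label{mr:1}
Retain from \cite{HJ} only the Lipschitz condition on $\Psi$, the moment condition on $\lambda$ and the contraction conditions on $\cK$ (Assumption~\ref{ass} below).
\begin{enumerate}
\item $\gW>0$ if and only if, from all distant starting points, the chain reduces its norm by a fixed factor in a fixed number of steps with probability bounded below.
\item In the reversible case, if $\mu$ and $\lambda$ have all moments, then $\gamma_2\wedge(\chi/12)\le\gW\le\gamma_2$, where $\chi$ is the one-step contraction coefficient \eqref{eq:chi}.
\end{enumerate}
\end{mainresult}

Part (a) needs no reversibility and contains \cite[Thm.~2]{HJ}. By part (b) the two gaps are equal when $\gamma_2\le\chi/12$, which reduces the quantitative problem to $L^2$. For a fixed thinning proposal let $\alpha_*$ be the $\mu$-essential infimum of $\ab$, and for $0<a\le1$ define
\begin{align*}
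 \gmin(a)&=\inf\{\gamma_2:\ \Psi\text{ admissible},\ \alpha_*\ge a\},\\
 \Delta(a)&=\inf\{\mu(A):\ J(A\times A)\ge a\,\mu(A)>0\}.
\end{align*}
So $\gmin$ is the best lower bound on the gap that uses only the acceptance probability. The function $\Delta$ does not involve $\Psi$. It measures how small a set can be if the proposal stays in it with average probability at least $a$.

\begin{mainresult}\label{mr:2}
\leavevmode
\begin{enumerate}
\item For every thinning proposal and $0<a\le1/3$,
\[
 \frac{a^2}{32}\,\Delta(a/2)^{4/(1-\sqrt\beta)}\ \le\ \gmin(a)\ \le\ 2\,\Delta(3a).
\]
\item For a gamma prior with shape $r$, in any finite or infinite dimension, put $s=(1-\beta)r$. There are $c,C>0$ depending only on $r$ and $\beta$ such that
\[
 \exp(-Ca^{-1/s})\ \le\ \gmin(a)\ \le\ C\exp(-ca^{-1/s}),\qquad 0<a\le1.
\]
The same bounds hold for the infimum of $\gW$ over admissible potentials that satisfy the Lipschitz condition and $\inf_{\cS}\ab\ge a$.
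\end{enumerate}
\end{mainresult}

In particular, for gamma priors a uniform lower bound on the acceptance probability rules out arbitrarily slow movement between modes, whatever the number and depth of the modes. The guaranteed exponential rate in \eqref{eq:gW} does not involve the Lipschitz constant of $\Psi$, although the prefactor may.

\subsection{Relevant literature}

The closest work is \cite{HJ}, which extends the analysis of pCN by Hairer, Stuart and Vollmer \cite{HSV}. Both use the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS}, and both require the acceptance ratio to be bounded below on a whole ball of proposals. For Gaussian priors, explicit rates under convexity and smoothness assumptions are due to Eberle \cite{Eb} and to Andrieu, Lee, Power and Wang \cite{ALPW}. Multiproposal variants are studied in \cite{CGMS}.

For general prior-reversible proposals, Vollmer \cite{Vol} proved an $L^2$ gap when $\Psi$ is bounded. Kim and Rao \cite{KR} show that in this case the gaps of $\cP$ and $\cQ$ differ by a factor of at most $e^{\sup\Psi-\inf\Psi}$. For $\Psi$ bounded below they obtain a gap under a drift condition and conditions on escape and rejection probabilities in the tails. They also treat pCN with locally bounded quasiconvex potentials. Their comparison bound is better than ours when $\Psi$ has small oscillation. Our $L^2$ bounds require no boundedness, regularity, convexity or drift.

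The necessity of $\alpha_*>0$ for geometric ergodicity is due to Roberts and Tweedie \cite{RT}; see Brown and Jones \cite{BJ} for quantitative and Wasserstein versions. For the independence sampler, which corresponds to $\beta=0$, the gap is determined by the smallest acceptance probability \cite{Liu}. Main Result~\ref{mr:2} describes what remains of this fact for $\beta>0$.

Our proofs borrow several ideas. Decomposing an MH kernel over level sets is how Rudolf and Ullrich \cite{RU} prove positivity. That expansion of small sets leads to a spectral gap underlies Miclo's work on hyperbounded operators \cite{Mic}. We connect large sets using the reverse hypercontractivity of Mossel, Oleszkiewicz and Sen \cite{MOS}. Main Result~\ref{mr:1}(a) uses the coupling of \cite{HJ}, the weights of \cite{HM} and the argument of \cite{HMS}. The inequality $\gW\le\gamma_2$ is the argument of F.-Y.~Wang presented in \cite[Sec.~2.2.2]{HSV}; see also \cite{Br}. For the reverse inequality we prove an estimate of Doeblin--Fortet type, in the spirit of \cite{Hen}.

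\subsection{An illustrative example: gamma priors}

\begin{expl}\label{ex:gamma}
Let $\cH$ be a Hilbert space with a finite or countable orthonormal basis $(e_j)_{j\ge1}$, and write $u=\sum_ju_je_j$. Fix $r>0$, $\beta\in(0,1)$ and numbers $b_j>0$ with $\sum_jb_j^2<\infty$. With $s=(1-\beta)r$, set
\[
 \mu=\Law\Big(\sum_jb_j\eta_je_j\Big),\qquad
 \cK(u,\cdot)=\Law\Big(\sum_j\tau_ju_je_j\Big),\qquad
 \lambda=\Law\Big(\sum_jb_j\xi_je_j\Big),
\]
where $\eta_j\sim\mathrm{Gamma}(r,1)$, $\tau_j\sim\mathrm{Beta}(\beta r,s)$ and $\xi_j\sim\mathrm{Gamma}(s,1)$ are all independent. This is the thinning proposal in which $\mu_t$ has shape $tr$. Indeed, for independent $Y\sim\mathrm{Gamma}(\beta r,1)$ and $Y'\sim\mathrm{Gamma}(s,1)$, the ratio $Y/(Y+Y')$ is $\mathrm{Beta}(\beta r,s)$ and is independent of $Y+Y'$.

The state space $\cS$ is either $\cH$ or the cone $\cH_+=\{u:u_j\ge0\ \forall j\}$, which is the support of $\mu$. The running example of \cite{HJ} is the case where $r=1/5$, $\cH=H^1(\mathbb T)$ with its wavelet norm, and the $e_j$ are normalized Daubechies wavelets.
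\end{expl}

\subsection{Outline of the article}

Section~\ref{sec:prelim} records the results that we quote. Sections~\ref{sec:convergence} and~\ref{sec:sharp} give the detailed forms of Main Results~\ref{mr:1} and~\ref{mr:2}. Section~\ref{sec:applications} treats linear inverse problems and chains without a gap, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Results on conductance and correlated sets}

For a $\nu$-reversible kernel $\cP$ write $\cE(f)=\langle f,(I-\cP)f\rangle_{L^2(\nu)}$ and
\[
 F(A)=\cE(\one_A)=\int_A\cP(u,A^c)\,\nu(\dd u)=F(A^c).
\]

\begin{proposition}[Cheeger's inequality \cite{LS}]\label{prop:cheeger}
If $\cP$ is $\nu$-reversible and positive semidefinite on $L^2(\nu)$, then
\[
 \frac12\Big(\inf_A\frac{F(A)}{\nu(A)\wedge\nu(A^c)}\Big)^2\le\gamma_2\le\inf_A\frac{F(A)}{\nu(A)\nu(A^c)},
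\]
where the infima are over sets with $0<\nu(A)<1$.
\end{proposition}

\begin{proposition}[{\cite[Cor.~1.9 and Thm.~1.14]{MOS}}]\label{prop:MOS}
Let $x=(x_1,\dots,x_N)$ have i.i.d.\ coordinates in a finite probability space. Form $y$ by keeping each coordinate with probability $\beta$ and otherwise resampling it, independently. Then for all sets $A,B$,
\[
 \Prob(x\in A,\ y\in B)\ge\big(\Prob(x\in A)\wedge\Prob(y\in B)\big)^{\vartheta},\qquad \vartheta:=\frac{2}{1-\sqrt\beta}.
\]
\end{proposition}

\subsection{Notation}

We write $W(u)=1+\|u\|$ and $B_R=\{u\in\cS:\|u\|\le R\}$, and $|\cdot|$ is the Euclidean norm. The symbol $\vartheta$ keeps the value above. The letters $c,C$ denote positive finite constants that may change between occurrences. They depend on the time $n$ only when it appears as a subscript.

\section{Convergence theory for RCAR}\label{sec:convergence}

\subsection{Assumptions on the potential and the proposal}

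\begin{assumption}\label{ass}
There are $L,q\ge0$, $p\ge1\vee q$ and $\beta_c\in(0,1)$ such that the following hold.
\begin{enumerate}
\item $|\Psi(u)-\Psi(v)|\le L\,W(u,v)^q\|u-v\|$ for all $u,v\in\cS$.
\item $\int\|\xi\|^p\lambda(\dd\xi)<\infty$.
\item $\cK(0,\cdot)=\delta_0$, and for all $u,v\in\cS$ there is a coupling $(\zeta_u,\zeta_v)\sim\varpi_{u,v}$ of $\cK(u,\cdot)$ and $\cK(v,\cdot)$ with
\[
 \|\zeta_u-\zeta_v\|\le\|u-v\|\ \text{ a.s.},\qquad \E\|\zeta_u-\zeta_v\|\le\beta_c\|u-v\|.
\]
\end{enumerate}
\end{assumption}

Taking $v=0$ gives $\|\zeta_u\|\le\|u\|$ a.s. Part (a) is Assumption~1(d) of \cite{HJ}, and part (c) is their Assumption~2(a,c) with non-strict inequalities. We take $\varpi_{u,v}$ to be measurable in $(u,v)$. This is no restriction: the triples $(u,v,\varpi)$ satisfying (c) form a closed set with compact sections over $\cS^2$, so there is a Borel selection.

In place of the remaining assumptions of \cite{HJ} we use the \emph{descent condition}: there are $n_0\ge1$, $\eps\in(0,1)$ and $R>0$ such that
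\begin{equation}\label{eq:D}
 \cP^{n_0}\big(u,B_{(1-\eps)\|u\|}\big)\ge\eps\qquad\text{for all }u\in\cS\setminus B_R.\tag{D}
\end{equation}
It simplifies when $\cK$ rarely leaves the norm almost unchanged, in the sense that
\begin{equation}\label{eq:N}
 \lim_{\eps\downarrow0}\ \lim_{R\to\infty}\ \sup_{u\in\cS\setminus B_R}\Prob\big(\|\zeta_u\|>(1-\eps)\|u\|\big)=0.\tag{N}
\end{equation}
Finally we define the mean contraction produced by accepted moves,
\begin{equation}\label{eq:chi}
 \chi=\inf_{u\ne v\in\cS}\E\Big[\alpha(u,\zeta_u+\xi)\Big(1-\frac{\|\zeta_u-\zeta_v\|}{\|u-v\|}\Big)\Big],
\end{equation}
where $(\zeta_u,\zeta_v)\sim\varpi_{u,v}$ and $\xi\sim\lambda$ are independent.

\addtocounter{expl}{-1}
\begin{expl}[Continued]
By Minkowski's inequality applied to $\sum_jb_j^2\eta_j^2$ and $\sum_jb_j^2\xi_j^2$, the measures $\mu$ and $\lambda$ have all moments. Using the same $\tau_j$ for $u$ and $v$ gives Assumption~\ref{ass}(c) with $\beta_c=(\E\tau_1^2)^{1/2}$. From the beta density,
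\begin{equation}\label{eq:betatail}
 c\,\eps^s\le\Prob(1-\tau_1\le\eps)\le C\eps^s,\qquad0<\eps\le1,
\end{equation}
with constants depending only on $r,\beta$.

For a unit vector $h$ let $\varrho=(\sum_j\tau_j^2h_j^2)^{1/2}$. By Markov's inequality, $\sum_jh_j^2\one\{1-\tau_j\le\eps\}<1/2$ outside an event of probability at most $C\eps^s$. In that case $1-\varrho\ge\frac12\sum_j(1-\tau_j)h_j^2\ge\eps/4$. Hence $\Prob(\varrho>1-\eps/4)\le C\eps^s$ uniformly in $h$, which proves \eqref{eq:N}. Choosing $\eps$ with $C\eps^s=a/2$ also shows that
\begin{equation}\label{eq:chigamma}
 \inf_{\cS}\ab\ge a\quad\Longrightarrow\quad\chi\ge\frac\eps4\cdot\frac a2= c\,a^{1+1/s}.
\end{equation}
\end{expl}

\subsection{Statement of main results: Existence and size of the Wasserstein gap}

\begin{theorem}\label{thm:criterion}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}
\item $\gW>0$ if and only if \eqref{eq:D} holds. In that case $\cP$ has a unique invariant probability measure on $\cS$, and this measure has a finite moment of order $p$.
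\item Condition \eqref{eq:D} implies $\inf_{\cS}\ab>0$. The converse holds under \eqref{eq:N}.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Thm.~2]{HJ} imply \eqref{eq:D} with $n_0=1$. Their Assumption~2(b) provides $b_0,\beta_0\in(0,1)$ such that $\|\zeta_u-\beta_0u\|\le b_0(1-\beta_0)\|u\|$ with probability bounded below. Fix $b\in(b_0,1)$. For large $\|u\|$ the proposal then lies within $b(1-\beta_0)\|u\|$ of $\beta_0u$ with probability bounded below. Their tail condition, Assumption~1(c), bounds $\alpha(u,\cdot)$ below on that ball, and $\beta_0+b(1-\beta_0)<1$.

The improvement is strict. In Example~\ref{ex:gamma} with $\cS=\cH$ of dimension greater than $m$, take $\Psi(u)=\frac12\sum_{j\le m}(u_j-y_j)^2$. The tail condition fails along $u=te_{m+1}$ as $t\to\infty$. But $\Psi(\zeta_u+\xi)-\Psi(u)$ is bounded above, uniformly in $u$, on the event $\{\tau_j\le\frac12,\ \xi_j\le1\ \forall j\le m\}$. Hence $\inf\ab>0$ and $\gW>0$.
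\end{remark}

\begin{theorem}\label{thm:comparison}
Suppose Assumption~\ref{ass} holds, $\cQ$ is $\mu$-reversible, $\mu(\cS)=1$, $\Psi$ is admissible, and $\mu$ and $\lambda$ have moments of all orders. Then
\[
 \gamma_2\wedge\frac{\chi}{12}\ \le\ \gW\ \le\ \gamma_2 .
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:A}. The difficulty in Theorem~\ref{thm:comparison} is that $\cP^n\delta_u$ may be singular with respect to $\nu$ for every $n$, so that $L^2$ information does not apply to it. We attach to the chain a \emph{shadow} that starts from $\mu$ and copies its accept/reject decisions. The shadow approaches the chain geometrically fast, and its law is always dominated by a multiple of $\mu$.

\section{Sharp bounds for infinitely divisible priors}\label{sec:sharp}

\subsection{Statement of main results: General thinning proposals}

The next theorem does not use Assumption~\ref{ass}.

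\begin{theorem}\label{thm:ID}
Let $\cQ$ be a thinning proposal.
\begin{enumerate}
\item For every admissible $\Psi$ and every $b$ with $0<b<\alpha_*$,
\[
 \gamma_2\ge\tfrac18(\alpha_*-b)^2\,\Delta(b)^{2\vartheta}.
\]
If $\mu$ has no atoms, then $\gamma_2\le\alpha_*$ for every admissible $\Psi$.
\item For $0<a\le1/3$ we have $\gmin(a)\le2\Delta(3a)$. If $\Delta(3a)=0$, there is a single admissible $\Psi$ with $\alpha_*\ge a$ and $\gamma_2=0$.
\end{enumerate}
Consequently, the implication $\alpha_*>0\Rightarrow\gamma_2>0$ holds for all admissible $\Psi$ if and only if $\Delta(a)>0$ for all $a\in(0,1]$.
\end{theorem}

\begin{remark}
Both alternatives occur. For Gaussian priors, Nelson's inequality \cite{Nel} gives $J(A\times A)\le\mu(A)^{2/(1+\beta)}$, so $\Delta(a)\ge a^{(1+\beta)/(1-\beta)}$ and $\gmin(a)$ is at least a constant times a power of $a$. For the Cauchy prior on $\R$ and $A=(R,\infty)$,
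\[
 \frac{J(A\times A)}{\mu(A)}\ge\frac{\Prob(X_0>R+M)}{\mu(A)}\,\Prob(X_1>-M)^2\longrightarrow\beta
\]
as $R\to\infty$ and then $M\to\infty$. Thus $\Delta(a)=0$ for $a<\beta$. For this prior an acceptance probability bounded away from zero does not imply a gap.
\end{remark}

\subsection{Statement of main results: Gamma priors}

For gamma priors the essential step is a bound on $\Delta$ that is uniform in the dimension.

\begin{proposition}\label{prop:smallset}
In Example~\ref{ex:gamma}, $\Delta(a)\ge\exp(-Ca^{-1/s})$ for $0<a\le1$, where $C$ depends only on $r$ and $\beta$.
\end{proposition}

\begin{theorem}\label{thm:gamma}
In Example~\ref{ex:gamma} there are $c,C>0$, depending only on $r$ and $\beta$, such that the following hold for $0<a\le1$.
\begin{enumerate}
\item Every admissible $\Psi$ with $\alpha_*\ge a$ has $\gamma_2\ge\exp(-Ca^{-1/s})$.
\item If moreover $\Psi$ satisfies Assumption~\ref{ass}(a) and $\inf_{\cS}\ab\ge a$, then $\gW\ge\exp(-Ca^{-1/s})$ for every $p\ge1\vee q$.
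\item There is a bounded, globally Lipschitz $\Psi$, depending on one coordinate, for which $\inf_{\cH}\ab\ge a$ and $\gW\le\gamma_2\le C\exp(-ca^{-1/s})$.
\end{enumerate}
\end{theorem}

The proofs are in Appendix~\ref{app:B}. The exponent can be read off from the example in (c). A coefficient larger than $R$ stays larger than $R$ with probability at least of order $R^{-s}$, while the prior mass of that region is exponentially small in $R$.

\section{Applications}\label{sec:applications}

\subsection{Linear inverse problems}

It is suggested in \cite[Sec.~5.3]{HJ}, with deconvolution as the example, that the failure of the tail condition may reflect only the method of proof. For gamma priors the next result decides when this is so.

\begin{theorem}\label{thm:linear}
In Example~\ref{ex:gamma} with $\cS=\cH_+$, let $\Psi(u)=\frac12|\cG u-y|^2$, where $y\in\R^m$ and $\cG:\cH\to\R^m$ is bounded, linear and nonzero. Take $q=1$. The following are equivalent.
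\begin{enumerate}
\item The origin is not in the closed convex hull of $\{\cG e_j/|\cG e_j|:\cG e_j\ne0\}$.
\item $\gW>0$.
\item $\gamma_2>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:deconv}
Let $\mathbb T=\R/\mathbb Z$ and $\cH=H^1(\mathbb T)$, with the gamma wavelet prior of \cite[Ex.~1]{HJ} and any $r>0$, $\beta\in(0,1)$. Let $\cG u=((g*u)(x_i))_{i\le m}$, where $g\in C^\infty(\mathbb T)$ is not constant and $x_1,\dots,x_m\in\mathbb T$. Then $\gW=\gamma_2=0$ for every $y$, both on $\cH_+$ and on $\cH$.
\end{corollary}

So the conclusion of \cite[Thm.~2]{HJ} is false for this deconvolution problem. Another consequence concerns Laplace and Bessel-K priors. Suppose one writes $u$ as a difference $u'-u''$ of two gamma series and runs the algorithm on the pair, as in the lifted RCAR algorithm of \cite{Hos}. The columns of the lifted forward map then come in opposite pairs, so there is no gap for any nonzero linear $\cG$.

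\subsection{Convergence without a tail condition}

When there is no gap, a dimension-independent polynomial rate remains.

\begin{proposition}\label{prop:poly}
Let $\cQ$ be a thinning proposal and let $\Psi$ be measurable and bounded below, so that $w\le M$ for some $M<\infty$. There is $C$ depending only on $\beta$ such that
\[
 \sup_{|f|\le1}\Var_\nu(\cP^nf)\le C\,(M^\vartheta/n)^{1/(\vartheta+1)},\qquad n\ge1.
\]
\end{proposition}

The results of this section are proved in Appendix~\ref{app:C}.

\section{Conclusion}\label{sec:conclusion}

Under the Lipschitz, moment and contraction assumptions of \cite{HJ}, the descent condition characterizes the existence of a Wasserstein gap. For gamma priors it amounts to a positive lower bound $a$ on the acceptance probability, and the logarithm of the worst relaxation time is then of exact order $a^{-1/((1-\beta)r)}$. The prior matters: the worst relaxation time is at most polynomial in $1/a$ for Gaussian priors, and it is infinite for Cauchy priors when $a$ is small.

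We have not determined the leading constant in the exponent in Theorem~\ref{thm:gamma}. The general bounds of Theorem~\ref{thm:ID} match only up to a power of $\Delta$, a constant factor in its argument and a factor of order $a^2$. We do not claim that the exponent in Proposition~\ref{prop:poly} is optimal.

\appendix

\section{Proof of convergence results from Section~\ref{sec:convergence}}\label{app:A}

Assumption~\ref{ass} is in force throughout this appendix, and all states lie in $\cS$. Since $\Psi$ is bounded on balls, $\alpha$ has a positive lower bound on each $B_R\times B_R$. We fix $R_1$ with $\Prob(\|\xi\|\le R_1)\ge1/2$. Since $\|\zeta_u\|\le\|u\|$, we have $\cP W^t\le CW^t$ for $0\le t\le p$.

\subsection{The shadow coupling}

Given $(U_k,Z_k)$, draw independently $(\zeta,\zeta')\sim\varpi_{U_k,Z_k}$, $\xi\sim\lambda$ and a uniform variable $\varsigma$ on $[0,1]$. Set
\[
 (U_{k+1},Z_{k+1})=
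 \begin{cases}(\zeta+\xi,\ \zeta'+\xi)&\text{if }\varsigma\le\alpha(U_k,\zeta+\xi),\\ (U_k,Z_k)&\text{otherwise.}\end{cases}
\]
Then $U$ is a $\cP$-chain, and $D_k=\|U_k-Z_k\|$ is nonincreasing. We call $Z$ the shadow of $U$.

Let $\sigma$ be the first time $k+1$ at which exactly one of $\varsigma\le\alpha(U_k,\zeta+\xi)$ and $\varsigma\le\alpha(Z_k,\zeta'+\xi)$ holds. Define $U'_k=Z_k$ for $k<\sigma$. At time $\sigma$ let $U'$ accept or reject $\zeta'+\xi$ according to the second test, and afterwards let it evolve independently under $\cP$. Then $U'$ is also a $\cP$-chain. Unless stated otherwise, $U_0=u$ and $Z_0=v$.

Suppose $D_0\le1$. Then $W(U_k,Z_k)\le2W(U_k)$ for all $k$. Since $x\mapsto1\wedge e^x$ is $1$-Lipschitz, the two acceptance ratios differ by at most $2L(2W(U_k)+2\|\xi\|)^qD_k$. Therefore
\begin{equation}\label{eq:sigma}
 \Prob(\sigma\le n)\le C\sum_{k<n}\E\big[D_kW(U_k)^q\big]\qquad\text{if }D_0\le1.
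\end{equation}

Let $N_n=\sup_{u\ne v}\td_q(\cP^n\delta_u,\cP^n\delta_v)/\td_q(u,v)$. Convexity of transport costs \cite[Thm.~4.8]{Vil} gives $N_{n+k}\le N_nN_k$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 \td_q(\cP^n\delta_u,\cP^n\delta_v)^2\le\E\,d_q(U_n,U'_n)\cdot\E\,W(U_n,U'_n)^p.
\end{equation}
We have $\E\,d_q(U_1,U_1')\le Cd_q(u,v)$. This is trivial if $d_q(u,v)=1$, and otherwise it follows from $D_1\le D_0<1$ and \eqref{eq:sigma}. Hence $N_1<\infty$. It follows that $\gW>0$ if and only if $N_n<1$ for some $n$, which is the formulation used in \cite{HJ}. The same is true for any continuous semimetric within constant factors of $\td_q$.

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{lemma}\label{lem:lyap}
If \eqref{eq:D} holds and $0<t\le p$, there is $\kappa<1$ with $\cP^nW^t\le C(\kappa^nW^t+1)$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the sum of the norms of the first $n_0$ innovations, so that $W(U_{n_0})\le W(u)+\Xi$. If $\|u\|>R\vee1$, then $W(U_{n_0})\le(1-\eps/2)W(u)$ on an event of probability at least $\eps$. Thus
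\[
 \frac{\cP^{n_0}W^t(u)}{W(u)^t}\le\E\Big(1+\frac{\Xi}{W(u)}\Big)^t-\eps\big(1-(1-\eps/2)^t\big).
\]
The expectation tends to $1$ as $\|u\|\to\infty$. Together with $\cP W^t\le CW^t$, this gives $\cP^{n_0}W^t\le\kappa_0W^t+C$ for some $\kappa_0<1$. The lemma follows by iteration.
\end{proof}

\begin{lemma}\label{lem:shadow}
If \eqref{eq:D} holds and $q>0$, there is $\rho<1$ such that
\[
 \E[D_nW(U_n)^q]\le C\rho^nD_0W(u)^q\qquad\text{for all }u,v\text{ and }n.
\]
\end{lemma}

\begin{proof}
Choose $k$ and $b>0$ with $\cP^kW^q\le\frac12W^q+b$, and put $V=\sum_{j<k}\cP^jW^q$. Then $W^q\le V\le CW^q$ and $\cP V\le V-\frac12W^q+b$. Choose $R$ so that $W^q\ge4b$ outside $B_R$.

For $u\in B_R$ the ratio $\alpha(u,\zeta+\xi)$ is bounded below on the event $\|\xi\|\le R_1$, and this event is independent of $(\zeta,\zeta')$. By Assumption~\ref{ass}(c) there is $c_0>0$ such that, for $u\in B_R$ and all $v$,
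\[
 \E[D_0-D_1]=\E\big[\alpha(u,\zeta+\xi)(D_0-\|\zeta-\zeta'\|)\big]\ge c_0D_0.
\]
Put $\eta=c_0/b$. Since $D_1\le D_0$, for all $u,v$ we get
\begin{align*}
 \E\big[D_1(1+\eta V(U_1))\big]
 &\le D_0\big[1-c_0\one_{B_R}(u)+\eta V(u)-\tfrac\eta2W(u)^q+\eta b\big]\\
 &\le D_0\big[1+\eta V(u)-\tfrac\eta4W(u)^q\big]\le\rho\,D_0(1+\eta V(u))
\end{align*}
for a constant $\rho<1$. Iterating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Sufficiency of \eqref{eq:D} when $q>0$.} For $\omega\in(0,1]$ let $d(u,v)=1\wedge(W(u,v)^q\|u-v\|/\omega)$. If $d(u,v)<1$, then \eqref{eq:sigma} and Lemma~\ref{lem:shadow} give
\[
 \E\,d(U_n,U'_n)\le2^q\omega^{-1}\E[D_nW(U_n)^q]+\Prob(\sigma\le n)\le C(\rho^n+\omega)\,d(u,v),
\]
with $C$ independent of $\omega$. Fix $\omega$ with $C\omega\le1/4$. Then for all large $n$,
\begin{equation}\label{eq:H1}
 \E\,d(U_n,U_n')\le\tfrac12d(u,v)\qquad\text{if }d(u,v)<1.
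\end{equation}
Let $\Sigma(u,v)=W(u)^p+W(v)^p$. By Lemma~\ref{lem:lyap} there is $K$ such that for all large $n$,
\begin{equation}\label{eq:H2}
 \E\,\Sigma(U_n,U_n')\le\tfrac12\Sigma(u,v)+2K.
\end{equation}

The set $\{\Sigma\le8K\}$ lies in some $B_R\times B_R$. Start there and put $\beta_1=(1+\beta_c)/2$. Consider the event that at each step $k<n$ we have $\|\xi\|\le R_1$ and $\|\zeta-\zeta'\|\le\beta_1D_k$, and $\varsigma$ is at most the infimum of $\alpha$ on $B_{R+nR_1}\times B_{R+nR_1}$. By Markov's inequality the second requirement has conditional probability at least $1-\beta_c/\beta_1$. So the event has probability at least some $c_n>0$. On it both chains accept $n$ times, and
\[
 d(U_n,U'_n)\le\omega^{-1}(1+2R+2nR_1)^q\,2R\beta_1^n\le\tfrac12
\]
if $n$ is large. Hence for all large $n$,
\begin{equation}\label{eq:H3}
 \E\,d(U_n,U_n')\le1-c_n/2\qquad\text{if }\Sigma(u,v)\le8K.
\end{equation}

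Fix $n$ satisfying \eqref{eq:H1}--\eqref{eq:H3}. We finish as in \cite{HMS}. Put $\hat d=[d\,(1+\theta\Sigma)]^{1/2}$. By Cauchy--Schwarz,
\[
 \frac{(\E\,\hat d(U_n,U_n'))^2}{\hat d(u,v)^2}\le
 \begin{cases}
 \frac12(1+2\theta K)&\text{if }d(u,v)<1,\\
 (1+6\theta K)/(1+8\theta K)&\text{if }d(u,v)=1,\ \Sigma(u,v)>8K,\\
 (1-c_n/2)(1+2\theta K)&\text{if }d(u,v)=1,\ \Sigma(u,v)\le8K.
 \end{cases}
\]
All three bounds are less than $1$ for small $\theta>0$. Since $\hat d$ is within constant factors of $\td_q$, we get $\gW>0$.

\emph{Sufficiency when $q=0$.} Assumption~\ref{ass} then also holds with $q=1$ and the same $p$. The previous case and $d_0\le d_1\le Wd_0$ give, for some $\rho<1$,
\[
 \td_0(\cP^n\delta_u,\cP^n\delta_v)^2\le C\rho^nW(u,v)\,\td_0(u,v)^2.
\]
On the other hand, \eqref{eq:sigma} with $q=0$ gives $\E\,d_0(U_n,U_n')\le Cn\,d_0(u,v)$ for $n\ge1$. By \eqref{eq:CS} and Lemma~\ref{lem:lyap},
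\[
 \td_0(\cP^n\delta_u,\cP^n\delta_v)^2\le Cn\big(\kappa^n+W(u,v)^{-p}\big)\td_0(u,v)^2.
\]
Use the first bound if $W(u,v)\le n^2$ and the second otherwise. This shows that $N_n\to0$.

\emph{Necessity of \eqref{eq:D}.} If $\gW>0$, choose $n_0$ with $N_{n_0}\le2^{-p/2}/4$. Let $(X,Y)$ be an optimal coupling of $\cP^{n_0}\delta_u$ and $\cP^{n_0}\delta_0$. Then $\E\,\td_q(X,Y)\le\frac14(W(u)/2)^{p/2}$. On the event $\{\|X\|>\|u\|/2,\ \|Y\|\le\|u\|/2-1\}$ we have $\td_q(X,Y)\ge(W(u)/2)^{p/2}$. Hence
\[
 \Prob(\|X\|>\|u\|/2)\le\tfrac14+\Prob(\|Y\|>\|u\|/2-1)\le\tfrac12
\]
for large $\|u\|$. This is \eqref{eq:D} with $\eps=1/2$.

\emph{The invariant measure.} Suppose $\gW>0$. We have $\td_q(u,v)\ge1\wedge\|u-v\|$, and $\td_q(\cP^n\delta_0,\cP^{n+1}\delta_0)\le CN_n$ is summable. So $\cP^n\delta_0$ converges weakly. The kernel $\cP$ is Feller because $N_1<\infty$, so the limit is invariant. It has a finite $p$th moment by Lemma~\ref{lem:lyap}. If $\pi,\pi'$ are invariant and $f$ is bounded and Lipschitz, then
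\[
 |\pi(f)-\pi'(f)|\le\iint|\cP^nf(u)-\cP^nf(v)|\,\pi(\dd u)\pi'(\dd v)\longrightarrow0
\]
by bounded convergence. This proves uniqueness.

\emph{Part (b).} The function $\ab$ has a positive lower bound on each ball, as the event $\|\xi\|\le R_1$ shows. Under \eqref{eq:D} we have $(1-\ab(u))^{n_0}\le\cP^{n_0}(u,\{u\})\le1-\eps$ outside $B_R$, so $\inf\ab>0$.

Conversely, suppose $\inf\ab=a>0$ and \eqref{eq:N} holds. For small $\eps\le a/3$ and all large $\|u\|$, each of the events $\|\zeta_u\|>(1-2\eps)\|u\|$ and $\|\xi\|>\eps\|u\|$ has probability at most $a/3$. Hence $\cP(u,B_{(1-\eps)\|u\|})\ge a/3\ge\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

For $f:\cS\to\R$ write
\[
 [f]=\sup_{u\ne v}\frac{|f(u)-f(v)|}{\td_q(u,v)},\qquad |f|_W=\sup_u\frac{|f(u)|}{W(u)^{p/2}},\qquad\|f\|_2=\|f\|_{L^2(\nu)}.
\]
If $\nu(W^p)<\infty$ and $\nu(f)=0$, then $|f(u)|\le[f]\int\td_q(u,v)\,\nu(\dd v)$, and so
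\begin{equation}\label{eq:norms}
 |f|_W+\|f\|_2\le C[f].
\end{equation}
Although $\td_q$ need not be a metric, duality holds for it up to a constant.

\begin{lemma}\label{lem:dual}
If $\pi_1,\pi_2$ have finite $p$th moments, then $\td_q(\pi_1,\pi_2)\le2^{p+q}\sup_{[f]\le1}|\pi_1(f)-\pi_2(f)|$.
\end{lemma}

\begin{proof}
The function $d^*(u,v)=\sup_{[f]\le1}|f(u)-f(v)|$ satisfies the triangle inequality, and $d^*\le\td_q$. Given $\|u\|\ge\|v\|$, let
\[
 f(x)=W(u)^{p/2}\Big(1-\big(W(u)^q\|x-u\|\big)^{1/2}\Big)_+.
\]
If $f(x)\ne0$ then $\|x-u\|<1$, so $W(u)\le2W(x)$. For such $x$ and any $x'$,
\[
 |f(x)-f(x')|\le W(u)^{p/2}\big(1\wedge W(u)^q\|x-x'\|\big)^{1/2}\le2^{(p+q)/2}\td_q(x,x').
\]
Thus $[f]\le2^{(p+q)/2}$. Since $W(u,v)\le2W(u)$, also $f(u)-f(v)\ge2^{-(p+q)/2}\td_q(u,v)$. Therefore $\td_q\le2^{p+q}d^*$. In particular $d^*$ is a complete metric inducing the norm topology. Its $1$-Lipschitz functions are those with $[f]\le1$, so the claim follows from Kantorovich--Rubinstein duality \cite[Ch.~5]{Vil}.
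\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $0<\gamma<\gW$. By Theorem~\ref{thm:criterion}, $\nu(W^p)<\infty$. For bounded Lipschitz $f$ with $\nu(f)=0$, \eqref{eq:norms} gives $\|\cP^nf\|_2\le C[\cP^nf]\le C(1-\gamma)^n[f]$. So the spectral measure of $f$ is supported in $[-(1-\gamma),1-\gamma]$. Such $f$ are dense in $L^2_0(\nu)$, whence $\gamma\le\gamma_2$. This proves the upper bound.

For the lower bound we may assume $\gamma_2>0$ and $\chi>0$. Fix $\kappa\in(1-\chi,1)$. By \eqref{eq:chi}, the conditional mean of $D_{k+1}$ given the past is at most $(1-\chi)D_k$, and $D_{k+1}\le D_k$. Taking $v=0$ in \eqref{eq:chi} shows that $\|U_1\|\le\varrho\|u\|+\|\xi\|$ for a random variable $\varrho\in[0,1]$ with $\E\varrho\le1-\chi$. By Minkowski's inequality, $(\cP W^t)^{1/t}\le(1-\chi)^{1/t}W+C$ for each $t\ge1$. Consequently, for each $t\ge1$,
\begin{equation}\label{eq:moments}
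 \E D_n^t\le\kappa^n\,\E D_0^t,\qquad \cP^nW^t\le\kappa^nW^t+C.
\end{equation}
With Jensen's inequality this gives $\cP^nW^t\le CW^t$ for each $t\ge0$. Also $\nu(W^t\wedge M)\le\nu((\kappa^nW^t+C)\wedge M)$ by invariance. Letting $n\to\infty$ and then $M\to\infty$ shows that $\nu$ has all moments.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
 [\cP^nf]\le C\kappa^{n/2}[f]+C|f|_W.
\end{equation}
If $d_q(u,v)=1$, then $|\cP^nf(u)-\cP^nf(v)|\le C|f|_WW(u,v)^{p/2}=C|f|_W\td_q(u,v)$. If $d_q(u,v)<1$, then Cauchy--Schwarz, \eqref{eq:sigma} and \eqref{eq:moments} give
\begin{gather*}
 \E\,\td_q(U_n,Z_n)\le C\big(\E D_n\cdot\E W(U_n)^{p+q}\big)^{1/2}\le C\kappa^{n/2}\td_q(u,v),\\
 \Prob(\sigma\le n)\le C\sum_{k<n}\kappa^{k/2}D_0W(u)^q\le C\,d_q(u,v).
\end{gather*}
Since $U'_n=Z_n$ on $\{\sigma>n\}$,
\[
 |\cP^nf(u)-\cP^nf(v)|\le[f]\,\E\,\td_q(U_n,Z_n)+C|f|_W\,W(u,v)^{p/2}\,\Prob(\sigma\le n)^{1/2},
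\]
and \eqref{eq:step1} follows.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:step2}
 |\cP^nf|_W\le C\kappa^{n/6}[f]+2^n\mu(|f|).
\end{equation}
Take $U_0=u$ and $Z_0\sim\mu$. For $h\ge0$ we have $\E h(Z_{k+1})\le\E(h+\cQ h)(Z_k)$. As $\mu$ is invariant for $\cQ$, it follows that $\Law(Z_n)\le2^n\mu$. Therefore
\[
 |\cP^nf(u)|\le[f]\,\E\,\td_q(U_n,Z_n)+2^n\mu(|f|).
\]
By \eqref{eq:moments} and $W(U_n,Z_n)\le2W(U_n)+D_n$, we have $\E D_n\le C\kappa^nW(u)$ and $\E W(U_n,Z_n)^t\le C(\kappa^nW(u)^t+1)$ for $t\ge1$. Apply Cauchy--Schwarz with each of the two terms in the minimum defining $d_q$, and use $1+q\le2p$. This gives
\[
 \frac{(\E\,\td_q(U_n,Z_n))^2}{W(u)^p}\le C\min\big\{\kappa^n+W(u)^{-p},\ \kappa^nW(u)^{2p}\big\}\le C\kappa^{n/3}.
\]
For the last inequality use the first entry if $W(u)^p\ge\kappa^{-n/3}$ and the second otherwise. This proves \eqref{eq:step2}.

\emph{Step 3.} Let $\nu(f)=0$ and $[f]<\infty$. For every $R$,
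\[
 \mu(|f|)\le|f|_W\,\mu(W^{p/2}\one_{B_R^c})+\|f\|_2\sup_{B_R}w^{-1}.
\]
By \eqref{eq:norms} we can choose $R$, depending on $n$ but not on $f$, so that the first term is at most $2^{-n}\kappa^{n/6}[f]$. Also $[\cP^nf]\le C[f]$ by \eqref{eq:step1} and \eqref{eq:norms}. Applying \eqref{eq:step1} to $\cP^nf$ and then \eqref{eq:step2}, we obtain
\begin{equation}\label{eq:DF}
 [\cP^{2n}f]\le C\kappa^{n/6}[f]+C_n\|f\|_2,
\end{equation}
with $C$ independent of $n$.

Let $\kappa^{1/12}\vee(1-\gamma_2)<\rho<1$, and fix $n$ with $C\kappa^{n/6}<\rho^{2n}$. By \eqref{eq:DF} and \eqref{eq:norms}, the numbers $x_k=[\cP^{2nk}f]$ satisfy
\[
 x_{k+1}\le C\kappa^{n/6}x_k+C'_n(1-\gamma_2)^{2nk}[f].
\]
Hence $[\cP^jf]\le C'\rho^j[f]$ for all $j$, with $C'$ independent of $f$ and $j$. Adding a constant to $f$ changes neither side, so Lemma~\ref{lem:dual} gives $\gW\ge1-\rho$. Finally let $\rho$ and $\kappa$ decrease to their lower limits, and use $1-(1-\chi)^{1/12}\ge\chi/12$.
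\end{proof}

\section{Proof of the bounds from Section~\ref{sec:sharp}}\label{app:B}

\subsection{Proof of Theorem~\ref{thm:ID}}

Let $\cQ$ be a thinning proposal. Conditioning on $X_0$ gives
\begin{equation}\label{eq:psd}
 \langle f,\cQ f\rangle_{L^2(\mu)}=\E\big[\E(f(X_0+X_1)\mid X_0)^2\big]\ge\mu(f)^2.
\end{equation}
With $L_t=\{w>t\}$, the accepted part of $\cP$ decomposes as
\begin{equation}\label{eq:layer}
 \nu(\dd u)\,\alpha(u,v)\,\cQ(u,\dd v)=\big(w(u)\wedge w(v)\big)J(\dd u,\dd v)
 =\Big(\int_0^\infty\one_{L_t}(u)\one_{L_t}(v)\,\dd t\Big)J(\dd u,\dd v).
\end{equation}
By \eqref{eq:psd} and \eqref{eq:layer}, $\cP$ is positive semidefinite, so Proposition~\ref{prop:cheeger} applies.

\begin{lemma}\label{lem:twoset}
For all Borel sets $A,B$ we have $J(A\times B)\ge(\mu(A)\wedge\mu(B))^\vartheta$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:MOS} extends to any probability space $\Omega$. Indeed, two measurable subsets of $\Omega^N$ can be approximated in measure by sets in the $N$th power of a common finite sub-$\sigma$-algebra.

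Apply it with $\Omega=(\cH,\mu_{1/N})$, and let $J_N=\Law(\sum_ix_i,\sum_iy_i)$. Both marginals of $J_N$ equal $\mu$, so the asserted inequality holds for $J_N$. Write $J^{(t)}$ for the measure in Definition~\ref{def:thinning} with $t$ in place of $\beta$. Then $J_N=\E J^{(k/N)}$, where $k\sim\mathrm{Binomial}(N,\beta)$ is the number of coordinates kept. The map $t\mapsto J^{(t)}$ is weakly continuous, so $J_N\to J$ weakly. For closed $A,B$ the portmanteau theorem gives $J(A\times B)\ge\limsup_NJ_N(A\times B)$. Inner regularity of $\mu$ extends the inequality to Borel sets.
\end{proof}

The next lemma is a measurable version of the fact that a graph of large average degree has a subgraph of large minimum degree.

\begin{lemma}\label{lem:core}
If $J(A\times A)\ge3a\mu(A)>0$, there is $E\subseteq A$ with $\mu(E)>0$ and $\cQ(u,E)\ge a$ for all $u\in E$.
\end{lemma}

\begin{proof}
Let $E_0=A$, $E_{k+1}=\{u\in E_k:\cQ(u,E_k)\ge a\}$ and $E=\bigcap_kE_k$. For $u\in E$ we have $\cQ(u,E)=\lim_k\cQ(u,E_k)\ge a$. By symmetry of $J$,
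\[
 J(E_k\times E_k)-J(E_{k+1}\times E_{k+1})\le2J\big((E_k\setminus E_{k+1})\times E_k\big)\le2a\,\mu(E_k\setminus E_{k+1}).
\]
Summing over $k$ gives $J(E\times E)\ge a\mu(A)>0$, so $\mu(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ID}]
(a) Put $\Delta=\Delta(b)$, which we may assume positive. For a Borel set $A$ let
\[
 T(A)=\sup\big(\{0\}\cup\{t>0:\mu(A\cap L_t)\ge\Delta\}\big).
\]
Since $F(A)=F(A^c)$, in bounding $F(A)$ we may assume $T(A)\le T(A^c)$. Write $A_t=A\cap L_t$ and $A'_t=A^c\cap L_t$.

If $t>T(A)$, then $\mu(A_t)<\Delta$, so $J(A_t\times A_t)\le b\mu(A_t)$ by the definition of $\Delta$. If $t<T(A)$, then both $A_t$ and $A_t'$ have $\mu$-measure at least $\Delta$, so $J(A_t\times A_t')\ge\Delta^\vartheta$ by Lemma~\ref{lem:twoset}. In either case
\[
 J(A_t\times A_t)\le b\,\mu(A_t)+\Delta^{-\vartheta}J(A_t\times A'_t).
\]
We have $\int_0^\infty\mu(A_t)\,\dd t=\nu(A)$, and $\int_0^\infty J(A_t\times A'_t)\,\dd t=F(A)$ by \eqref{eq:layer}. Therefore
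\[
 \alpha_*\nu(A)\le\int_A\ab\,\dd\nu=F(A)+\int_0^\infty J(A_t\times A_t)\,\dd t\le b\,\nu(A)+(1+\Delta^{-\vartheta})F(A).
\]
So $F(A)\ge\frac12(\alpha_*-b)\Delta^\vartheta\,(\nu(A)\wedge\nu(A^c))$, and Proposition~\ref{prop:cheeger} gives the lower bound.

If $\mu$ has no atoms, the set $\{\ab\le\alpha_*+\eps\}$ has subsets $A$ of arbitrarily small positive $\nu$-measure. They satisfy $F(A)\le(\alpha_*+\eps)\nu(A)$, so $\gamma_2\le\alpha_*$.

(b) Let $A$ and $E$ be as in Lemma~\ref{lem:core}. We show that $\gmin(a)\le2\mu(E)$, which is trivial if $\mu(E)\ge1/2$. Otherwise take $w=\frac12(1+\one_E/\mu(E))$. Then $\ab=1$ outside $E$, and $\ab(u)\ge\cQ(u,E)\ge a$ on $E$. By \eqref{eq:psd},
\[
 F(E)=\tfrac12J(E\times E^c)\le\tfrac12\mu(E)\mu(E^c),\qquad\nu(E)\ge\tfrac12,\qquad\nu(E^c)=\tfrac12\mu(E^c).
\]
Hence $\gamma_2\le2\mu(E)\le2\mu(A)$. Taking the infimum over $A$ gives $\gmin(a)\le2\Delta(3a)$.

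Suppose now that $\Delta(3a)=0$. For $n\ge2$ choose $E_n$ as in Lemma~\ref{lem:core} with $\mu(E_n)\le2^{-n}/n!$. The function $h=1\vee\sup_nn!\,\one_{E_n}$ is $\mu$-integrable. Redefine it as $1$ on the null set where it is infinite; this set is also $\cQ(u,\cdot)$-null for $\mu$-a.e.\ $u$. Put $\Psi=-\log h$. If $h(u)=1$ then $\ab(u)=1$. For a.e.\ $u$ with $h(u)=n!$ we have $u\in E_n$ and $\ab(u)\ge\cQ(u,E_n)\ge a$. So $\alpha_*\ge a$.

A proposal that leaves $A_n=\{h\ge n!\}$ is accepted with probability at most $1/n$, so $F(A_n)\le\nu(A_n)/n$. Since $0<\nu(A_n)\to0$, we get $\gamma_2=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smallset}}

We split the indicator of a small set into polynomials of low and high degree. The first part has small norm, and $\cQ$ contracts the second. We use the coordinates $x_j=u_j/b_j$, which are i.i.d.\ $\mathrm{Gamma}(r,1)$ under $\mu$, and norms are taken with respect to this law. In the rest of this appendix constants depend only on $r$ and $\beta$.

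\begin{proof}
\emph{Step 1: eigenvalues.} Let $(P_k)_{k\ge0}$ be the orthonormal Laguerre polynomials for $\mathrm{Gamma}(r,1)$. In one coordinate, $\cQ$ maps $x^k$ to $\E(\tau_1x+\xi_1)^k$. This is a polynomial of degree $k$ with leading coefficient
\[
 \ell_k=\E\tau_1^k=\prod_{i=0}^{k-1}\Big(1-\frac{s}{r+i}\Big)\le\exp\Big(-s\int_0^k\frac{\dd t}{r+t}\Big)=\Big(\frac r{r+k}\Big)^s.
\]
Since $\cQ$ is self-adjoint, $\cQ P_k=\ell_kP_k$. The factors in the product increase with $i$, so $\ell_k\ell_{k'}\le\ell_{k+k'}$.

The products $\prod_jP_{k_j}(x_j)$ with $\sum_jk_j<\infty$ form an orthonormal basis of $L^2(\mu)$. They are eigenfunctions of $\cQ$ with eigenvalues $\prod_j\ell_{k_j}\le\ell_{\sum_jk_j}$. Let $\Pi_n$ be the orthogonal projection onto the closed span of those with $\sum_jk_j\le n$. Then
\begin{equation}\label{eq:split}
 J(A\times A)\le\|\Pi_n\one_A\|_2^2+\Big(\frac r{n+1}\Big)^s\mu(A).
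\end{equation}

\emph{Step 2: fourth moments.} The classical Laguerre polynomials satisfy
\[
 \sum_{k\ge0}L_k^{(r-1)}(x)z^k=(1-z)^{-r}e^{-xz/(1-z)},\qquad
 \|L_k^{(r-1)}\|_2^2=\prod_{i=0}^{k-1}\frac{r+i}{1+i}\ge(1\wedge r)^k.
\]
Cauchy's estimate on $|z|=1/9$ gives $|L_k^{(r-1)}(x)|\le9^k(9/8)^re^{x/8}$ for $x\ge0$. Since $\E e^{x_1/2}=2^r$, there is $B=B(r)\ge1$ with $\|P_k\|_4\le B^k$ for all $k\ge1$.

We now use Bonami's argument; see \cite[Ch.~9]{OD}. Define $TP_k=(4B)^{-k}P_k$. Write a polynomial in one variable as $f=f_0+h$, with $f_0$ constant and $\E h=0$. Then $\|Th\|_4\le(\sum_{k\ge1}16^{-k})^{1/2}\|h\|_2\le\|h\|_2/3$. Using $\E Th=0$ and $4|f_0||Th|^3\le2f_0^2(Th)^2+2(Th)^4$, we get
\[
 \|Tf\|_4^4\le f_0^4+8f_0^2\|Th\|_4^2+3\|Th\|_4^4\le(f_0^2+\|h\|_2^2)^2=\|f\|_2^4.
\]
Contractions from $L^2$ to $L^4$ tensorize, because by Minkowski's inequality
\[
 \|T_1T_2f\|_4\le\big\|\|T_2f\|_{L^2(x_1)}\big\|_{L^4(x_2)}\le\big\|\|T_2f\|_{L^4(x_2)}\big\|_{L^2(x_1)}\le\|f\|_2.
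\]
Hence $\|f\|_4\le(4B)^n\|f\|_2$ for every polynomial of total degree at most $n$ in finitely many coordinates. By Fatou's lemma the same holds on the range of $\Pi_n$.

\emph{Step 3: small sets.} By H\"older's inequality and Step 2,
\[
 \|\Pi_n\one_A\|_2^2=\langle\one_A,\Pi_n\one_A\rangle\le\mu(A)^{3/4}(4B)^n\|\Pi_n\one_A\|_2,
\]
so $\|\Pi_n\one_A\|_2^2\le(4B)^{2n}\mu(A)^{3/2}$. Take $n=\lfloor r(2/a)^{1/s}\rfloor$, so that $(r/(n+1))^s\le a/2$. If $J(A\times A)\ge a\mu(A)>0$, then \eqref{eq:split} gives
\[
 \mu(A)\ge(a/2)^2(4B)^{-4n}\ge\exp(-Ca^{-1/s}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gamma}}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:ID}(a) with $b=a/2$ and Proposition~\ref{prop:smallset}. Part (b) follows from (a), Theorem~\ref{thm:comparison} and \eqref{eq:chigamma}, after enlarging $C$.

For (c), let $x=u_1/b_1$ and $A=\{x>R\}$, where $R\ge1$ is large enough that $\mu(A)\le1/2$. Put
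\[
 \Psi(u)=-M\big(1\wedge(x-R)_+\big),
\]
and choose $M\ge0$ so that $\nu(A)=1/2$. This is possible because $\nu(A)$ is continuous in $M$, equals $\mu(A)$ at $M=0$, and tends to $1$.

Outside $A$ the potential is maximal, so $\ab=1$ there. From $u\in A$, on the event $\{\tau_1\ge1-1/R,\ \xi_1\ge2\}$, the proposed coordinate $\tau_1x+\xi_1$ is at least $R+1$. There $\Psi$ is minimal, so the proposal is accepted. By \eqref{eq:betatail}, $\inf_{\cH}\ab\ge c_1R^{-s}$ for a constant $c_1>0$.

Since $w\le1$ on $A^c$, \eqref{eq:layer} gives $F(A)\le\mu(A)\le2^re^{-R/2}$. By Theorem~\ref{thm:comparison} and Proposition~\ref{prop:cheeger},
\[
 \gW\le\gamma_2\le2^{r+2}e^{-R/2}.
\]
Taking $R=(c_1/a)^{1/s}$ proves (c) for $a$ below a threshold depending on $r,\beta$. For the remaining $a$, take $\Psi=0$ and enlarge $C$.
\end{proof}

\section{Proof of results in Section~\ref{sec:applications}}\label{app:C}

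\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The potential is admissible and satisfies Assumption~\ref{ass}(a) with $q=1$. Theorem~\ref{thm:comparison} shows that (b) implies (c).

\emph{(a) implies (b).} By separation there are a unit vector $z\in\R^m$ and $c_0>0$ with
\begin{equation}\label{eq:separate}
 z\cdot\cG e_j\ge c_0|\cG e_j|\qquad\text{for all }j.
\end{equation}
For $u\in\cH_+$ put $h_j=u_j\cG e_j$ and $S=\sum_j|h_j|$. Then $S\le|\cG u|/c_0$. Fix $\eps>0$ with $2\sqrt\eps/c_0\le(1-\beta)/2$, and let $I=\{j:|h_j|>\eps S\}$. This set has at most $1/\eps$ elements. So the event that $|\tau_j-\beta|\le\sqrt\eps$ for all $j\in I$ has probability bounded below, uniformly in $u$. Since $\E\tau_j=\beta$ and $\Var\tau_j\le1/4$,
\[
 \E\Big|\sum_{j\notin I}(\tau_j-\beta)h_j\Big|^2\le\tfrac14\sum_{j\notin I}|h_j|^2\le\tfrac14\eps S^2.
\]
Hence this sum has norm at most $\sqrt\eps S$ with probability at least $3/4$. By independence, there is an event of probability at least $c>0$, uniformly in $u$, on which
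\[
 |\cG\zeta_u|\le\beta|\cG u|+2\sqrt\eps S\le\tfrac{1+\beta}2|\cG u|\qquad\text{and}\qquad|\cG\xi-y|\le C.
\]
On this event
\[
 2\big(\Psi(\zeta_u+\xi)-\Psi(u)\big)\le\big(\tfrac{1+\beta}2|\cG u|+C\big)^2-(|\cG u|-|y|)^2,
\]
which is bounded above uniformly in $u$. Thus $\inf_{\cH_+}\ab>0$, and Theorem~\ref{thm:gamma}(b) applies.

\emph{(c) implies (a).} Suppose (a) fails, write $n_j=\cG e_j/|\cG e_j|$, and let $R\ge1$. By Carath\'eodory's theorem there are weights $t_j\ge0$ with sum $1$, at most $m+1$ of them nonzero, such that $|\sum_jt_jn_j|\le1/R$. Put
\[
 u^R=R\sum_j\frac{t_j}{|\cG e_j|}\,e_j\in\cH_+.
\]
Then $|\cG u^R|\le1$, so $\Psi(u^R)\le(1+|y|)^2/2$.

Choose $i$ with $t_i\ge1/(m+1)$. The proposal $v$ from $u^R$ satisfies $n_i\cdot(\cG v-y)=Rt_i\tau_i+Y$, with $Y$ independent of $\tau_i$. According as this number exceeds $\sqrt R$ in absolute value or not, we obtain
\[
 \ab(u^R)\le e^{(1+|y|)^2/2}e^{-R/2}+\sup_{x\in\R}\Prob\Big(|\tau_1-x|\le\frac{m+1}{\sqrt R}\Big).
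\]
The right side tends to $0$ as $R\to\infty$, because the law of $\tau_1$ has no atoms. The function $\ab$ is continuous by bounded convergence, and $u^R$ lies in the support of $\mu$. Hence $\alpha_*=0$, and $\gamma_2=0$ by Theorem~\ref{thm:ID}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deconv}]
The basis contains positive multiples of the periodizations $\phi_{k,l}$ of $\phi(2^k\cdot-l)$, where the mother wavelet $\phi$ is nonzero, compactly supported and of mean zero. Let $M\ge1$ be the least integer with $\int x^M\phi(x)\,\dd x\ne0$. It exists by the Weierstrass approximation theorem.

Fix $t\in\mathbb T$ and choose $l_k$ with $2^{-k}l_k\to t$. By Taylor's formula,
\[
 (g*\phi_{k,l_k})(x_i)=2^{-k}\int_\R g(x_i-2^{-k}l_k-2^{-k}x)\,\phi(x)\,\dd x=2^{-k(M+1)}\big(h_i(t)+o(1)\big),
\]
where
\[
 h_i(t)=g^{(M)}(x_i-t)\,\frac{(-1)^M}{M!}\int x^M\phi(x)\,\dd x .
\]
If condition (a) of Theorem~\ref{thm:linear} held, \eqref{eq:separate} would give $z\cdot h(t)\ge c_0|h(t)|$ for all $t$. Since $\int_{\mathbb T}h=0$, this would force $h\equiv0$. But $g$ is periodic and not constant, so $g^{(M)}\not\equiv0$. This also shows $\cG\ne0$. Theorem~\ref{thm:linear} now gives $\gamma_2=0$, and Theorem~\ref{thm:comparison} gives $\gW=0$ on either state space.
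\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We prove a weak Poincar\'e inequality and iterate it, as in \cite{ALPWweak}. Let $|f|\le1$ and $v=\Var_\nu f>0$, and let $f_0$ be a $\nu$-median of $f$. From
\[
 v\le\nu\big((f-f_0)^2\big)\le v/2+4\,\nu\big(|f-f_0|\ge\sqrt{v/2}\big)
\]
we may assume, after changing signs, that $A=\{f\ge f_0+\sqrt{v/2}\}$ has $\nu(A)\ge v/16$. Let $B=\{f\le f_0\}$ and $t=v/32$. Since $\nu(L_t^c)\le t$, both $A\cap L_t$ and $B\cap L_t$ have $\nu$-measure at least $t$, and hence $\mu$-measure at least $t/M$. By \eqref{eq:layer} and Lemma~\ref{lem:twoset},
\[
 \cE(f)=\frac12\iint(f(u)-f(u'))^2\,\big(w(u)\wedge w(u')\big)J(\dd u,\dd u')\ge\frac v2\,t\Big(\frac tM\Big)^\vartheta=cM^{-\vartheta}v^{\vartheta+2},
\]
where $c$ depends only on $\beta$.

As $0\le\cP\le I$, we have $\Var_\nu f-\Var_\nu\cP f\ge\cE(f)$. Since $|\cP^nf|\le1$, the sequence $v_n=\Var_\nu\cP^nf$ satisfies $v_{n+1}\le v_n-cM^{-\vartheta}v_n^{\vartheta+2}$. By convexity, $v_n^{-(\vartheta+1)}$ increases by at least $(\vartheta+1)cM^{-\vartheta}$ at each step for as long as the sequence is positive. This gives the stated bound.
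\end{proof}

\end{document}
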